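\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{slashed}

\begin{document}
\title{The two-pseudoscalar-meson decay of $\chi_{cJ}$ at twist 3 without an end-point cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chirally enhanced twist-3 correction to $\chi_{cJ}\to\pi^+\pi^-,K^+K^-$ $(J=0,2)$ has so far depended on a model for its end-point singularities. We calculate it analytically, neglecting three-particle distribution amplitudes. The equations of motion cancel both gluon propagators, and the whole correction becomes one negative term, the same for $J=0$ and $J=2$ up to a factor of two. One combination of the two amplitudes therefore has no twist-3 hard correction. The only remaining divergence is a single logarithm. For Coulombic quarkonium we show that it is cancelled by the color-octet contribution, which must be taken to third order in the multipole expansion, and we obtain the finite remainder. The twist-3 enhancement found with damped distribution amplitudes is traced to a violation of the equations of motion. At this order the correction lowers the widths and cannot close the gap to the data.
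\end{abstract}

\maketitle

\section{Introduction}

In the hard-scattering approach \cite{HSA}, the amplitude for $\chi_{cJ}\to PP$, with $P=\pi,K$, is a convolution of a two-gluon kernel with the distribution amplitudes (DAs) of the mesons \cite{DM}. With present DAs the leading-twist widths fall below the data. Bolz, Kroll and Schuler attributed the difference to a color-octet Fock state \cite{BKS}. Twist-3 DAs are another candidate, because their expansion parameter $r_P=\mu_P/m_c$, with $\mu_\pi=m_\pi^2/(m_u+m_d)$, is of order one.

Zhou and Zhou calculated the twist-3 terms \cite{ZZ}. Their kernels have power singularities at the end points, which they removed with exponentially damped DAs \cite{BHL} and with Sudakov factors \cite{LS}. They found a large enhancement and widths comparable with experiment. Chen and Qiao used DAs that obey the equations of motion \cite{CQ}. They noted that their helicity-zero vector-meson widths contain only single logarithms, and they replaced all divergent integrals by complex parameters. In both treatments the result depends on the prescription.

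For related decays such parameters can be avoided. Beneke and Vernazza showed that the end-point divergences in $B\to\chi_{cJ}K$ cancel against color-octet matrix elements, which are calculable for a Coulombic bound state \cite{BV}. Kivel applied this to $\chi_{cJ}\to K^*K$, using the chromoelectric dipole transition and spin symmetry to form a finite combination of amplitudes \cite{Kivel}. We take both ideas from these works. The dipole argument does not carry over to $\chi_{cJ}\to PP$, where both mesons are of twist 3. As shown below, it gives the wrong sign for the $J=0$ divergence and the wrong size for $J=2$.

In this paper we obtain what is, to our knowledge, the first cutoff-independent twist-3 amplitude for these decays. The hard kernel reduces to the single term in Eq.~\eqref{main}, and the complete result is Eq.~\eqref{total}, evaluated in Eq.~\eqref{coul}. We keep the terms proportional to $\mu_P^2$ and neglect meson masses, three-particle DAs, and loops with hard or ultrasoft momentum. Only the treatment of the octet contribution assumes a Coulombic bound state.

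Section II gives the kernels for arbitrary two-particle DAs. Section III imposes the equations of motion, and Sec.~IV treats the end-point region. Section V compares with the data and Sec.~VI concludes. The traces, the singlet--octet transition and the Coulomb integrals are worked out in Appendices A, B and C.

\section{Calculation of hard-scattering amplitudes}

We write $m=m_c$ and use units in which the charmonium mass is $M=2m=1$, restoring $m$ in final results. The meson momenta are $p_{1,2}=(1,0,0,\pm1)/2$. We also need
\begin{equation}
n=p_1-p_2,\qquad e=\tfrac12(0,1,i,0),\qquad e'=\tfrac12(0,1,-i,0),
\end{equation}
which satisfy $e^2=e'^2=0$ and $2e\cdot e'=-1$. Gluon 1 creates the quark of meson 1, with momentum fraction $x$, and the antiquark of meson 2, with fraction $y$. With $\bar x=1-x$, define
\begin{equation}
X=x\bar x,\quad Y=y\bar y,\quad \delta=x-y,\quad D=x\bar y+y\bar x .
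\end{equation}
Then $D^2-\delta^2=4XY$ and $D-\delta^2=X+Y$. In the unit square, $D$ vanishes only at $(0,0)$ and $(1,1)$.

In the normalization of Ref.~\cite{ZZ},
\begin{equation}
\Gamma_J=\frac{|\mathcal M_J|^2}{16\pi M(2J+1)},\qquad
\mathcal M_J=2^{J/4}\,\frac{4\pi^{3/2}\alpha_s^2f_P^2R_p'(0)}{9\sqrt6\,m^{7/2}}\,I_J .
\label{norm}
\end{equation}
Here $I_J=I_J^{(2)}+I_J^{(3)}$, and $I_J^{(t)}=\int_0^1dx\,dy\,T_J^{(t)}$ is the twist-$t$ part.

The $^3P_J$ vertices for two virtual gluons with momenta $l_1,l_2$ and polarizations $a,b$ are known \cite{KKS}. Only $J_z=0$ contributes. We normalize them as $V_0=-2N_0/(l_1\cdot l_2)^2$ and $V_2=-N_2/(l_1\cdot l_2)^2$, where
\begin{align}
N_0(a,b)={}&(1+l_1\cdot l_2)\,[(a\cdot b)(l_1\cdot l_2)-(a\cdot l_2)(b\cdot l_1)]\nonumber\\
&-[l_1^2a-(a\cdot l_1)l_1]\cdot[l_2^2b-(b\cdot l_2)l_2],\nonumber\\
N_2(a,b)={}&(l_1\cdot l_2)\mathcal E(a,b)+(a\cdot b)\mathcal E(l_1,l_2)\nonumber\\
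&-(a\cdot l_2)\mathcal E(l_1,b)-(b\cdot l_1)\mathcal E(a,l_2),
\label{vert}
\end{align}
and $\mathcal E(a,b)=3a_zb_z-\bm a\cdot\bm b$. Both vertices are transverse: $V(l_1,b)=V(a,l_2)=0$.

For a meson of momentum $p$ whose quark has momentum $xp+k_\perp$, the two-particle projector is \cite{BeF}
\begin{equation}
\frac{if_P}{4}\Big\{\slashed p\gamma_5\,\phi-\mu_P\gamma_5\Big[\phi_p-i\sigma_{\mu\nu}\frac{p^\mu\bar p^\nu}{p\cdot\bar p}\frac{\phi_\sigma'}{6}+i\sigma_{\mu\nu}p^\mu\frac{\phi_\sigma}{6}\frac{\partial}{\partial k_{\perp\nu}}\Big]\Big\},
\label{proj}
\end{equation}
where $\bar p$ is the momentum of the other meson. We abbreviate $\phi_1=\phi_p(x)$ and $s_1=\phi_\sigma(x)/6$, define $\phi_2$ and $s_2$ likewise as functions of $y$, and set
\begin{equation}
u_i=\tfrac12(\phi_i+s_i'),\qquad \bar u_i=\tfrac12(\phi_i-s_i').
\end{equation}

The light-quark trace is evaluated in Appendix A. For a given chirality, both transverse derivatives act along the same null direction $e$. It is therefore enough to take
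\begin{equation}
l_1=xp_1+yp_2+Ke,\qquad l_2=\bar xp_1+\bar yp_2-Ke .
\end{equation}
The invariants $l_1^2=xy$, $l_2^2=\bar x\bar y$ and $l_1\cdot l_2=D/2$ do not depend on $K$, so no denominator is differentiated. The kernels are
\begin{equation}
T^{(2)}=\frac{\phi(x)\phi(y)}{XY}V(e',e)\Big|_{K=0},\qquad
T^{(3)}=\frac{r_P^2}{XY}\big[V(j_1,j_2)\big]_{\theta_1\theta_2}.
\label{rule}
\end{equation}
The bracket denotes the coefficient of $\theta_1\theta_2$, where $\theta_i$ are commuting parameters with $\theta_i^2=0$ and
\begin{align}
K&=\theta_1s_1+\theta_2s_2,\nonumber\\
j_1&=e'+\theta_1u_1p_2+\theta_2u_2p_1+\theta_1\theta_2u_1u_2\,e,\nonumber\\
j_2&=e'-\theta_1\bar u_1p_2-\theta_2\bar u_2p_1+\theta_1\theta_2\bar u_1\bar u_2\,e .
\label{curr}
\end{align}

At leading twist we recover the known kernels \cite{DM,BKS},
\begin{equation}
T_0^{(2)}=\frac{\phi(x)\phi(y)}{XY}\frac{2D+\delta^2}{D^2},\qquad
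T_2^{(2)}=\frac{\phi(x)\phi(y)}{XY}\frac{D-\delta^2}{D^2}.
\label{tw2}
\end{equation}
At twist 3, $T_J^{(3)}=r_P^2\,n_J/(XYD^2)$. With $a_x=1-2x$ and $a_y=1-2y$,
\begin{align}
n_0={}&\tfrac12(3D+\delta^2)\phi_1\phi_2-\phi_1(s_2+\tfrac12\delta s_2')-\phi_2(s_1-\tfrac12\delta s_1')\nonumber\\
&-8s_1s_2+\tfrac12(D+\delta^2)s_1's_2'\nonumber\\
&-[(1+D)a_x-2Xa_y]s_1's_2-[(1+D)a_y-2Ya_x]s_1s_2',\nonumber\\[3pt]
n_2={}&-\tfrac12\delta^2\phi_1\phi_2-\tfrac12\phi_1(s_2-\delta s_2')-\tfrac12\phi_2(s_1+\delta s_1')\nonumber\\
&-4s_1s_2+\tfrac12(2D-\delta^2)s_1's_2'-\tfrac12(a_ys_1's_2+a_xs_1s_2').
\label{nJ}
\end{align}

After integration by parts, the first line of each expression reproduces the $pp$, $p\sigma$ and $\sigma p$ kernels in Eqs.~(20) and (21) of Ref.~\cite{ZZ}. The $\sigma\sigma$ kernels disagree. Charge conjugation requires them to be symmetric under $x\leftrightarrow y$, as Eq.~\eqref{nJ} is. The numerators printed in Ref.~\cite{ZZ} contain $24x^5y^3+8x^3y^5$ and so cannot be correct.

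\section{The distribution amplitudes of light mesons}

\subsection{Cancellation of the gluon propagators}

Without three-particle DAs and quark masses, the equations of motion read \cite{BrF,BeF}
\begin{equation}
x\,u_1=\bar x\,\bar u_1=s_1 ,
\label{eom}
\end{equation}
and likewise for meson 2. Their normalized solution is $\phi_p=1$, $\phi_\sigma=6x\bar x$. The projector then describes on-shell quarks \cite{GT}, and $l_i\cdot j_i=0$.

Put $\kappa_1=\theta_1X$ and $\kappa_2=\theta_2Y$, so that $K=\kappa_1+\kappa_2$ and
\begin{equation}
j_1=e'+\frac{\kappa_1}{x}p_2+\frac{\kappa_2}{y}p_1+\frac{\kappa_1\kappa_2}{xy}e .
\end{equation}
The current $j_2$ follows from $x\to\bar x$, $y\to\bar y$, $\kappa_i\to-\kappa_i$. Since $V$ is transverse, we may replace $j_i$ by $\varepsilon_i=j_i-l_i\,j_i^0/\omega_i$, where $\omega_1=(x+y)/2$ and $\omega_2=1-\omega_1$ are the gluon energies. The $e$ component of $\omega_1\varepsilon_1$ is
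\begin{equation}
\frac{x+y}{2}\,\frac{\kappa_1\kappa_2}{xy}-\frac{\kappa_1+\kappa_2}{2}\Big(\frac{\kappa_1}{x}+\frac{\kappa_2}{y}\Big)=0,
\end{equation}
because $\kappa_i^2=0$. The remaining components give
\begin{equation}
\varepsilon_1=e'+\frac{\zeta}{\omega_1}n,\qquad \varepsilon_2=e'-\frac{\zeta}{\omega_2}n,\qquad \zeta=\frac{\kappa_2-\kappa_1}{2}.
\end{equation}
Now $\zeta K=0$, $\zeta^2=-\kappa_1\kappa_2/2$ and $K^2=2\kappa_1\kappa_2$. Moreover $\kappa_1\kappa_2=XY\theta_1\theta_2$ cancels the gluon propagators in Eq.~\eqref{rule}. Hence
\begin{equation}
T^{(3)}=r_P^2\left[\frac{V(n,n)}{2\omega_1\omega_2}+\frac{\partial^2V(e',e')}{\partial K^2}\right]_{K=0}.
\label{master}
\end{equation}

The explicit vertex has not been used. Equation~\eqref{master} holds for every $C$-even quarkonium of natural parity. At any fixed order in the heavy-quark velocity $v$, the only denominators of the tree vertex are powers of $l_1\cdot l_2=D/2$. The twist-3 kernel therefore has no singularity along the edges of the square at any order in $v$. Only the two corners can be singular.

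For the vertices \eqref{vert}, using $4\omega_1\omega_2=2D-\delta^2$,
\begin{equation}
N_0(n,n)=-\omega_1\omega_2,\quad N_2(n,n)=2\omega_1\omega_2,\quad N_{0}(e',e')=N_{2}(e',e')=\tfrac12K^2 .
\end{equation}
This gives
\begin{equation}
\boxed{\;T_0^{(3)}=-\frac{4r_P^2}{(x+y-2xy)^2},\qquad T_2^{(3)}=-\frac{8r_P^2}{(x+y-2xy)^2}.\;}
\label{main}
\end{equation}
As a check, substituting $\phi_i=1$, $s_1=X$ and $s_2=Y$ directly into Eq.~\eqref{nJ} gives $n_0=-4XY$ and $n_2=-8XY$. The combination $2T_0^{(3)}-T_2^{(3)}$ vanishes at every point.

No surface terms are hidden in this result. If the gluon propagators are regulated by $l_i^2\to l_i^2+i\lambda^2$, the edge terms from integration by parts vanish because $\phi_\sigma$ does. The regulator only multiplies Eq.~\eqref{main} by $XY/[(xy+i\lambda^2)(\bar x\bar y+i\lambda^2)]$, which has modulus below one and tends to one.

Since $1-2D=a_xa_y$, the measure $dx\,dy$ induces the density $-\ln|1-2D|$ on $0<D<1$. Therefore
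\begin{equation}
\int_{D>d}\frac{dx\,dy}{D^2}=\Big(2-\frac1d\Big)\ln|1-2d|-2\ln d=2(1-\ln d)+O(d).
\label{hard}
\end{equation}

\subsection{Damped distribution amplitudes}

The pion wave functions of Ref.~\cite{ZZ} correspond to $\phi_p\propto h$ and $\phi_\sigma\propto Xh$, with $h=e^{-x_0/X}$ and $x_0=m_q^2/8\beta_\pi^2\approx0.05$. They violate Eq.~\eqref{eom}. To see the effect, let $x_0\to0$ with $x,y\sim x_0$. In terms of $h_1=h(x)$, $g_1=xh'(x)$ and the same functions of $y$,
\begin{align}
n_0&\to(y-x)(h_1g_2-g_1h_2)+\tfrac12(x+y)g_1g_2,\nonumber\\
n_2&\to(x+\tfrac12y)h_1g_2+(y+\tfrac12x)g_1h_2+(x+y)g_1g_2 .
\end{align}
With $\alpha=x_0/x$ and $\beta=x_0/y$, each corner contributes
\begin{equation}
\frac{r_P^2}{x_0}\int_0^\infty\! d\alpha\,d\beta\,\frac{e^{-\alpha-\beta}}{(\alpha+\beta)^2}\times
\begin{cases}\tfrac12\alpha\beta(\alpha+\beta)-(\alpha-\beta)^2,&J=0,\\ \alpha\beta(\alpha+\beta)+\alpha^2+\alpha\beta+\beta^2,&J=2.\end{cases}
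\end{equation}
The integrals equal $-1/6$ and $7/6$. Adding the two corners,
\begin{equation}
I_0^{(3)}\simeq-\frac{r_P^2}{3x_0},\qquad I_2^{(3)}\simeq+\frac{7r_P^2}{3x_0}.
\label{bhl}
\end{equation}
This is the pattern reported in the collinear calculation of Ref.~\cite{ZZ}: a small effect for $\chi_{c0}$ and a large enhancement for $\chi_{c2}$. These terms come entirely from the derivative of the damping factor. They are absent when Eq.~\eqref{eom} holds.

\section{The end-point region}

For $x,y\sim v^2$ the energy $\omega=\omega_1$ of gluon 1 is comparable with the binding energy $E_b$, and the vertex \eqref{vert} no longer applies. We assume $mv^2\gg\Lambda_{\rm QCD}$, count $\alpha_s\sim v$, and sum Coulomb exchanges to all orders \cite{pNRQCD}. The $c\bar c$ pair emits gluon 1 and becomes a color octet. It propagates with
\begin{equation}
G=(H_8+E_b+\omega)^{-1},\qquad H_8=\frac{\bm p^2}{m}+\frac{\alpha_s}{2N_cr},
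\end{equation}
and annihilates into gluon 2 from the $^3S_1$ state.

The initial wave function is $\chi^{ij}r^i\psi(r)$, with spin index $j$ and $\chi={\rm diag}(\chi_T,\chi_T,\chi_L)$. The ratio $\chi_L/\chi_T$ is $1$ for $J=0$ and $-2$ for $J=2$. We write $\chi(\bm a,\bm b)=a^i\chi^{ij}b^j$ and
\begin{equation}
W_k(\omega)=\frac13\int d^3r\,G(0,\bm r)\,r^k\psi(r).
\end{equation}

Equation~\eqref{master} shows which terms are needed. Its first term requires only the dipole amplitude. Its second term vanishes for the dipole, because it needs two powers of $\bm l=\bm l_1$ contracted with the polarizations. It is as large as the first term if the vertex has such corrections of relative size $l^2r^2\sim l^2/m\omega$.

Corrections of relative size $l^2/m^2$ are smaller by $v^2$ and can be dropped. They include recoil at the annihilation vertex and annihilation from $P$ and $D$ waves. Corrections that only multiply the dipole by a function of $\omega$ and $\bm l^2$, such as the recoil energy in $G$, do not depend on $K$ and are also of relative order $v^2$.

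The terms that remain are derived in Appendix B. Up to a constant factor $C$,
\begin{align}
V/C={}&\omega W_2\,\chi(\bm\varepsilon_1,\bm\varepsilon_2)-\Big[\frac{\omega W_4}{60}+\frac{W_2}{6m}+\frac{N_c\alpha_sW_3}{48}\Big](\bm l\cdot\bm\varepsilon_1)\,\chi(\bm l,\bm\varepsilon_2)\nonumber\\
&-\frac{W_2}{2m}\big[(\bm l\cdot\bm\varepsilon_2)\,\chi(\bm l,\bm\varepsilon_1)-(\bm\varepsilon_1\cdot\bm\varepsilon_2)\,\chi(\bm l,\bm l)\big].
\label{Vus}
\end{align}
Using $\bm l\cdot\bm e'=K/2$ and $\chi(\bm l,\bm e')=\chi_TK/2$, Eq.~\eqref{master} becomes
\begin{equation}
T^{(3)}=\frac{r_P^2C}{2}\Big[\chi_LW_2-\chi_T\Big(\frac{\omega W_4}{60}+\frac{2W_2}{3m}+\frac{N_c\alpha_sW_3}{48}\Big)\Big].
\end{equation}

Define the dimensionless functions
\begin{equation}
w_2=\frac{m\omega^2W_2}{2\psi(0)},\qquad w_3=\frac{\alpha_sm^2\omega^2W_3}{\psi(0)},\qquad w_4=\frac{m^2\omega^3W_4}{40\,\psi(0)} .
\end{equation}
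For $\omega\gg E_b$ we have $G\to me^{-\sqrt{m\omega}\,r}/4\pi r$. Hence $w_2,w_4\to1$ and $w_3\to0$, with corrections of order $\sqrt{E_b/\omega}$.

The constant $C$ is fixed by the leading twist alone. In this limit $V(e',e)=C\omega W_2\chi_T/2$ must equal the corner limit $c_J/D$ of Eq.~\eqref{tw2}, where $c_0=2$, $c_2=1$ and $D=2\omega$. This gives $C=c_J/[4\psi(0)\chi_T]$, and so
\begin{equation}
T_0^{(3)}=-\frac{4r_P^2}{D^2}F_0(\omega),\qquad T_2^{(3)}=-\frac{8r_P^2}{D^2}F_2(\omega),
\label{Tus}
\end{equation}
\begin{equation}
F_0=\frac{w_2}{3}+\frac{2w_4}{3}+\frac{N_cw_3}{48},\qquad F_2=\frac{5w_2}{6}+\frac{w_4}{6}+\frac{N_cw_3}{192}.
\label{FJ}
\end{equation}
Both $F_J$ tend to one. The nonrelativistic calculation thus reproduces both coefficients of Eq.~\eqref{main} with no adjustable constant. The dipole term alone would have given $+4$ and $-4$ instead of $-4$ and $-8$.

We now separate the regions at $D=d$, with $v^2\ll d\ll1$. Each corner has $\omega=mD$ and $dx\,dy\to D\,dD$. Adding both corners to Eq.~\eqref{hard}, the dependence on $d$ cancels up to terms of order $d$ and $v/\sqrt d$, which belong to higher orders. The result is
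\begin{equation}
\boxed{\;\begin{gathered}
I_0^{(3)}=-8r_P^2L_0,\qquad I_2^{(3)}=-16r_P^2L_2,\\
L_J=1+\lim_{\omega_c\to\infty}\Big[\int_0^{\omega_c}\frac{d\omega}{\omega}F_J(\omega)-\ln\frac{\omega_c}{m}\Big].
\end{gathered}\;}
\label{total}
\end{equation}
The integral converges at the lower limit because $F_J=O(\omega^2)$. It is real because $H_8+E_b+\omega>0$.

For the lowest $P$-wave state, $\psi\propto e^{-\gamma r}$ with $\gamma=mC_F\alpha_s/4$ and $E_b=\gamma^2/m$. Appendix C gives
\begin{equation}
L_0=\ln\frac{m}{4E_b}-\frac32-\eta+\xi,\qquad L_2=\ln\frac{m}{4E_b}-\frac32-\eta+\frac{\xi}{4}.
\label{coul}
\end{equation}
The pure numbers $\eta$ and $\xi$ are of order $1/N_c^2$. For $N_c=3$ they satisfy
\begin{equation}
0.28<\eta<\tfrac5{16},\qquad 0<\xi<\tfrac1{24}.
\end{equation}
Thus $L_J=\ln(m/4E_b)-1.78\pm0.04$ for both spins. The cancellation between the two amplitudes survives in the end-point region almost exactly:
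\begin{equation}
2I_0-I_2=3\int_0^1dx\,dy\,\frac{\phi(x)\phi(y)}{XY}\,\frac{D+\delta^2}{D^2}-12\,\xi\,r_P^2 .
\label{sum}
\end{equation}
The last term is smaller than $r_P^2/2$ in magnitude, while the first equals $317$ for the asymptotic DA.

\section{Numerical analysis}

For $\phi=6X[1+a_2C_2^{3/2}(2x-1)]$ the leading-twist integrals are \cite{BKS}
\begin{align}
I_0^{(2)}&=27\pi^2-72+(2736-216\pi^2)a_2+(\tfrac{5589}{2}\pi^2-26892)a_2^2,\nonumber\\
I_2^{(2)}&=72+(135\pi^2-1116)a_2+(12312-1215\pi^2)a_2^2 .
\end{align}
We eliminate $R_p'(0)$ with the lowest-order width $\Gamma_{\gamma\gamma}=\Gamma[\chi_{c0}\to\gamma\gamma]=16\alpha_{em}^2|R_p'(0)|^2/3m^4$. Then
\begin{equation}
\frac{\Gamma_0}{\Gamma_{\gamma\gamma}}=A^2|I_0|^2,\qquad \frac{\Gamma_2}{\Gamma_{\gamma\gamma}}=\frac25A^2|I_2|^2,\qquad A=\frac{\pi\alpha_s^2f_P^2}{72\,\alpha_{em}m^2}.
\end{equation}

To compare directly with Ref.~\cite{ZZ} we use its pion inputs and data: $f_\pi=0.132$ GeV, $\mu_\pi=1.5$ GeV, $a_2=0.25$, $\Gamma_{\gamma\gamma}=2.37\pm0.34$ keV, $\Gamma_0=50\pm8$ keV and $\Gamma_2=2.8\pm0.5$ keV. More precise measurements now exist \cite{BES}. We choose $m=1.5$ GeV and $\alpha_s=0.35$, so that $A=5.67\times10^{-3}$.

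Real charmonium is not Coulombic and $\ln(m/4E_b)$ is not large, so Eq.~\eqref{coul} should not be used for it. Table~\ref{tab} shows instead the hard region $D>0.2$ from Eq.~\eqref{hard}, which corresponds to gluon energies above about $0.3$ GeV.

\begin{table}[ht]
\caption{Reduced amplitudes for $\chi_{cJ}\to\pi^+\pi^-$. The last column is extracted from the measured widths. Its last entry is $2|I_0|-|I_2|$, a lower bound on $|2I_0-I_2|$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & twist 2 & twist 3, $D>0.2$ & data\\ \hline
$I_0$ & 389 & $-19$ & $810\pm90$\\
$I_2$ & 146 & $-38$ & $303\pm35$\\
$2I_0-I_2$ & 631 & $0$ & $1320\pm160$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The correction is about $-5\%$ for the $\chi_{c0}$ amplitude and $-26\%$ for the $\chi_{c2}$ amplitude, so it mainly lowers $\Gamma_2/\Gamma_0$. The zero in the last row depends neither on the cut nor on $\mu_P$, and it holds for kaons as well. In that row the theory falls short by a factor of two, and agreement would require $\alpha_s\gtrsim0.5$. The deficit must therefore come from effects other than the two-particle twist-3 hard contribution. We have not repeated the $k_T$-dependent calculation of Ref.~\cite{ZZ}, which uses the damped wave functions discussed in Sec.~III.

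\section{Conclusion}

With the equations of motion imposed, the twist-3 kernel for $\chi_{cJ}\to PP$ is the single negative term \eqref{main}. The edge singularities cancel at every order in $v$, and at leading order in $v$ only one logarithm is left. For a Coulombic state the color-octet contribution removes this logarithmic divergence and gives the finite amplitudes \eqref{total} and \eqref{coul}. These contain no damping width, Sudakov prescription or complex parameter. The combination $2I_0-I_2$ receives no twist-3 hard correction, and its end-point correction is bounded in Eq.~\eqref{sum}.

The result has three limitations. Three-particle DAs and other power corrections, including soft overlap, are omitted. The end-point constant of physical charmonium is nonperturbative. Finally, the absence of a term of order $\mu_P^2/(mE_b)$ is established only without ultrasoft loops. Such a term may appear at the next order in the ultrasoft coupling, and it could then exceed the constant found here.

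\appendix

\section{The coefficients of hard-scattering amplitudes}

Write the transverse momentum of gluon 1 as $Ke+K'e'$. For the two mesons the square bracket in Eq.~\eqref{proj} equals
\begin{align}
\Pi_1&=2\big[u_1\slashed p_1\slashed p_2+\bar u_1\slashed p_2\slashed p_1+s_1\slashed p_1(\slashed e'\partial_K+\slashed e\,\partial_{K'})\big],\nonumber\\
\Pi_2&=2\big[\bar u_2\slashed p_2\slashed p_1+u_2\slashed p_1\slashed p_2-s_2\slashed p_2(\slashed e'\partial_K+\slashed e\,\partial_{K'})\big].
\end{align}
The twist-2 trace is ${\rm Tr}[\slashed p_1\gamma^\mu\slashed p_2\gamma^\nu]=4(e'^\mu e^\nu+e^\mu e'^\nu)$. The twist-3 trace is $-\mu_P^2\,{\rm Tr}[\Pi_1\gamma^\mu\Pi_2\gamma^\nu]$, and mixed traces vanish.

In a chiral basis, $\slashed a$ has off-diagonal blocks $\hat a$ and $\tilde a={\rm adj}\,\hat a$, with
\begin{equation}
\hat a=2\begin{pmatrix}a\cdot p_2&-a\cdot e\\-a\cdot e'&a\cdot p_1\end{pmatrix}.
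\end{equation}
In terms of the matrix units $E_{ij}$, the upper block of $\Pi_1$ is $2(u_1E_{11}+\bar u_1E_{22}-s_1E_{12}\partial_K)$. The lower block of $\Pi_2$ is $2(\bar u_2E_{11}+u_2E_{22}-s_2E_{12}\partial_K)$. Using ${\rm tr}[E_{ij}\hat aE_{kl}\tilde b]=\hat a_{jk}\tilde b_{li}$, this chirality contributes $16\mu_P^2$ times the tensor
\begin{align}
&u_1u_2\,ee'+\bar u_1\bar u_2\,e'e-u_1\bar u_2\,p_2p_1-\bar u_1u_2\,p_1p_2+s_1s_2\,e'e'\,\partial_K^2\nonumber\\
&\quad+(u_1s_2\,p_2e'-\bar u_1s_2\,e'p_2+s_1u_2\,p_1e'-s_1\bar u_2\,e'p_1)\,\partial_K .
\label{tensor}
\end{align}
This is the $\theta_1\theta_2$ coefficient of $j_1^\mu j_2^\nu$ acting on a function of $K$. The other chirality is the mirror image and contributes equally, as at twist 2. The relative factor is $4\mu_P^2=r_P^2$, which proves Eq.~\eqref{rule}.

We have $n_0=-8[N_0(j_1,j_2)]_{\theta_1\theta_2}$ and $n_2=-4[N_2(j_1,j_2)]_{\theta_1\theta_2}$. The three kinds of terms are as follows.

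(i) The $\phi_1\phi_2$ part of Eq.~\eqref{tensor} is $-g^{\mu\nu}/8$. The traces of $N_0$ and $N_2$ are $(3D+\delta^2)/2$ and $-\delta^2$.

(ii) The $\phi_1s_2$ part is antisymmetric,
\begin{equation}
\tfrac14\phi_1s_2'\,(p_2p_1-p_1p_2+ee'-e'e)+\tfrac12\phi_1s_2\,(p_2e'-e'p_2)\,\partial_K .
\end{equation}
For $(a,b)=(p_2,p_1)$, $(e,e')$ and $(p_2,e')$, the difference $N_J(a,b)-N_J(b,a)$ equals $\delta/4$, $0$, $K/4$ for $J=0$ and $-\delta/2$, $0$, $K/4$ for $J=2$. The $s_1\phi_2$ part follows from $x\leftrightarrow y$.

(iii) In the $\sigma\sigma$ part, $j_1=j_2=j$ with $j^2=0$. Put $t_i=\theta_is_i'/2$. Then $2j\cdot l_1=xt_1+yt_2-K$ and $2j\cdot l_2=\bar xt_1+\bar yt_2+K$, and
\begin{align}
N_0&=xy(j\cdot l_2)^2+\bar x\bar y(j\cdot l_1)^2-(1+D)(j\cdot l_1)(j\cdot l_2),\nonumber\\
N_2&=-Dt_1t_2+\tfrac14[\delta(t_1-t_2)+K][a_xt_1+a_yt_2+2K].
\end{align}
Collecting the $\theta_1\theta_2$ terms gives Eq.~\eqref{nJ}.

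\section{The singlet--octet transition}

Let the quark and antiquark be at $\bm R\pm\bm r/2$, with color charges $T_1^a$ and $T_2^a$. On a singlet, $T_2^a=-T_1^a$ and $if^{abc}T_1^aT_2^b=\frac{N_c}{2}T_1^c$. After the straight Wilson line is absorbed into the wave function \cite{PZ,pNRQCD}, the one-gluon Lagrangian is $gT_1^a\mathcal L^a$, with
\begin{align}
\mathcal L={}&\int_{-1/2}^{1/2}dt\;\bm r\cdot\big[\bm E+(\dot{\bm R}+t\dot{\bm r})\times\bm B\big](\bm R+t\bm r)\nonumber\\
&+\frac{1}{2m}\big[\bm\sigma_1\cdot\bm B(\bm R+\tfrac12\bm r)-\bm\sigma_2\cdot\bm B(\bm R-\tfrac12\bm r)\big].
\end{align}
The $P\to S$ transition selects the odd terms. To the required order they are
\begin{align}
\mathcal L={}&\bm r\cdot\bm E+\frac{(\bm r\cdot\nabla)^2\,\bm r\cdot\bm E}{24}+\bm r\cdot(\dot{\bm R}\times\bm B)\nonumber\\
&+\frac{\{\bm r\cdot\nabla,\,\bm L\cdot\bm B\}}{12m}+\frac{(\bm r\cdot\nabla)\,\bm S\cdot\bm B}{2m},
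\label{mult}
\end{align}
where $\nabla$ acts on the fields.

For emission, $\nabla=-i\bm l$, $\bm E=-i\omega\bm\varepsilon_1$ and $\bm B=-i\bm b$ with $\bm b=\bm l\times\bm\varepsilon_1$. The mean recoil velocity is $\dot{\bm R}=-\bm l/4m$. The operators $\bm L\cdot\bm b$ and $\bm S\cdot\bm b$ act on the orbital and spin vectors as $i\bm b\times{}$, and $\bm L$ annihilates the final $S$ wave. Averaging over angles and dropping a common factor $-i$, the five terms of Eq.~\eqref{mult} give, in order,
\begin{gather}
\omega W_2\chi(\bm\varepsilon_1,\bm\varepsilon_2),\qquad
-\frac{\omega W_4}{120}\big[\bm l^2\chi(\bm\varepsilon_1,\bm\varepsilon_2)+2(\bm l\cdot\bm\varepsilon_1)\chi(\bm l,\bm\varepsilon_2)\big],\nonumber\\
-\frac{W_2}{4m}\chi(\bm l\times\bm b,\bm\varepsilon_2),\qquad
\frac{W_2}{12m}\chi(\bm l\times\bm b,\bm\varepsilon_2),\qquad
-\frac{W_2}{2m}\chi(\bm l,\bm b\times\bm\varepsilon_2).
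\label{five}
\end{gather}

Since $\alpha_s\sim1/mr$, two non-Abelian terms with loop momentum of order $1/r$ enter at the same order. Velocity-dependent and spin-dependent exchanges are suppressed by a further $v^2$.

First, the gluon can attach to the Coulomb exchange. In background Feynman gauge, static charges interact through $g^2T_1^aT_2^b\langle\bm r_1|(-\bm D^2)^{-1}|\bm r_2\rangle^{ab}$. Take $\bm D=\nabla-ig\bm{\mathcal A}e^{i\bm q\cdot\bm x}$ in the adjoint representation, with $(T^c)^{ab}=-if^{abc}$. The first-order term of the propagator is
\begin{equation}
ge^{i\bm q\cdot\bm R}\!\int\!\frac{d^3k}{(2\pi)^3}\frac{2\bm k\cdot\bm{\mathcal A}\,e^{i\bm k\cdot\bm r}}{(\bm k+\frac{\bm q}2)^2(\bm k-\frac{\bm q}2)^2}
=g\!\int_{-1/2}^{1/2}\!dt\,e^{i\bm q\cdot(\bm R+t\bm r)}\,\bm{\mathcal A}\cdot(t\bm q-i\nabla_r)\frac{e^{-\Delta r}}{4\pi\Delta},
\end{equation}
with $\Delta^2=(\frac14-t^2)\bm q^2$. Odd powers of $\Delta$ come from ultrasoft loop momenta and are omitted. The even powers, $e^{-\Delta r}/\Delta\to-r-\Delta^2r^3/6$, give the Wilson line already accounted for, plus
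\begin{equation}
\frac{igr}{48\pi}\,e^{i\bm q\cdot\bm R}\,\bm r\cdot\big[\bm q^2\bm{\mathcal A}-\bm q(\bm q\cdot\bm{\mathcal A})\big].
\end{equation}
The corresponding Hamiltonian is
\begin{equation}
\delta H_1=-\frac{iN_c\alpha_s}{24}\,r\,\bm r\cdot(\nabla\times\bm B^c)\,gT_1^c .
\end{equation}

Second, the light-quark line can exchange one Coulomb gluon with each heavy quark. Its propagator between the two exchanges is $-\bm\alpha\cdot\bm k/\bm k^2$. The two orderings combine into a color commutator, so the result involves the light-quark color current $\bm J^c$:
\begin{equation}
\delta H_2=-g^4\,if^{abc}T_1^aT_2^b\int\!\frac{d^3k}{(2\pi)^3}\frac{\bm k\cdot\bm J^c\,e^{i\bm k\cdot\bm r}}{k^6}
=\frac{iN_c\alpha_s}{16}\,r\,\bm r\cdot(g\bm J^c)\,gT_1^c .
\end{equation}
Here we used that the Fourier transform of $1/k^6$ is $r^3/96\pi$, again omitting the ultrasoft region.

The field equation is $g\bm J=\nabla\times\bm B-\dot{\bm E}$, and the $\dot{\bm E}$ term only rescales the dipole at relative order $v^2$. Hence $-\delta H_1-\delta H_2$ adds
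\begin{equation}
-\frac{N_c\alpha_s}{48}W_3\,\chi(\bm l\times\bm b,\bm\varepsilon_2)
\end{equation}
to Eq.~\eqref{five}. Expanding the vector products and dropping the terms $\bm l^2\chi(\bm\varepsilon_1,\bm\varepsilon_2)$ gives Eq.~\eqref{Vus}.

\section{The Coulomb integrals}

The function $r^4\psi$ vanishes at the origin, so $\langle\bm r=0|G\,(H_8+E_b+\omega)|r^4\psi\rangle=0$. The octet and singlet potentials differ by $N_c\alpha_s/2r$. The $P$-wave Schr\"odinger equation then gives
\begin{equation}
(H_8+E_b)\,r^4\psi=-\frac{20r^2\psi+6r^3\psi'}{m}+\frac{N_c\alpha_s}{2}r^3\psi .
\end{equation}
For $\psi'=-\gamma\psi$ it follows that $w_4=w_2-(N_c+3C_F)w_3/80$. With $N_c-2C_F=1/N_c$, Eq.~\eqref{FJ} becomes
\begin{equation}
F_0=w_2+\frac{w_3}{80N_c},\qquad F_2=w_2+\frac{w_3}{320N_c}.
\end{equation}

The Coulomb Green function is \cite{WW}
\begin{equation}
G(0,\bm r)=\frac{mk}{2\pi}\int_0^\infty dt\,\Big(\frac{t}{1+t}\Big)^{\nu}e^{-kr(1+2t)},
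\end{equation}
with $k^2=m\omega+\gamma^2$ and $\nu=\gamma/(N_cC_Fk)$. Put $z=(k-\gamma)/(k+\gamma)$, so that
\begin{equation}
\omega=\frac{4E_bz}{(1-z)^2},\qquad \frac{d\omega}{\omega}=\frac{1+z}{z(1-z)}\,dz,\qquad \nu=\frac{1}{N_cC_F}\,\frac{1-z}{1+z}.
\end{equation}
Integrating over $r$ and substituting $\tau=(k+\gamma)/(k+\gamma+2kt)$ gives
\begin{equation}
w_2=z^2\int_0^1d\tau\,4\tau^3q^\nu,\qquad w_3=\frac{16}{C_F}z^2(1-z)\int_0^1d\tau\,5\tau^4q^\nu,
\end{equation}
where $q=(1-\tau)/(1+z\tau)$ lies between 0 and 1.

For large $\omega_c$, $\int_0^{\omega_c}z^2\,d\omega/\omega=\ln(\omega_c/4E_b)-5/2$. This yields Eq.~\eqref{coul} with
\begin{equation}
\eta=\int_0^1dz\,\frac{z(1+z)}{1-z}\,\langle1-q^\nu\rangle,\qquad \xi=\frac{1}{80N_c}\int_0^\infty\frac{d\omega}{\omega}\,w_3 ,
\end{equation}
where $\langle\cdots\rangle$ is the average with weight $4\tau^3$. Since $0<q^\nu<1$,
\begin{equation}
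0<\xi<\frac{1}{5N_cC_F}\int_0^1z(1+z)\,dz=\frac{1}{6N_cC_F}=\frac1{24}.
\end{equation}

For $\eta$ we use $t-t^2/2\le1-e^{-t}\le t$ with $t=-\nu\ln q$. The linear term is
\begin{equation}
\frac14\int_0^1dz\,z\,\langle-\ln q\rangle=\frac14\Big[\frac{25}{24}+\sum_{j\ge1}\frac{4(-1)^{j+1}}{j(j+2)(j+4)}\Big]=\frac14\Big[\frac{25}{24}+\frac5{24}\Big]=\frac5{16}.
\end{equation}
Because $q\ge(1-\tau)/2$, we have $\langle\ln^2q\rangle\le(\frac{25}{12}+\ln2)^2+\frac{205}{144}<9.14$. The quadratic term is therefore below $\frac1{32}(\frac32-2\ln2)\times9.14<0.0325$. Hence $0.28<\eta<5/16$.

\end{document}
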